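\documentclass[aps,prx,onecolumn,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sC}{\mathsf C}
\newcommand{\NO}{N_{\rm O}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle_{\rm ss}}

\begin{document}

\title{Quantum Fluctuation--Response Theory in the Frequency Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact fluctuation--response relation for steady states of finite-dimensional Lindblad dynamics. It gives the power spectrum of system observables, counting currents, homodyne currents, and their combinations as a finite sum of squared linear responses at the same frequency. The known identity for Markov jump processes is its incoherent special case. We also prove a converse. At any finite set of frequencies, all responses whose sum of squares does not exceed the noise are realized by an explicit finite-level detector placed after the system. Together, these results determine the largest response-to-noise ratio that a detector can reach for an arbitrary Hamiltonian or dissipative perturbation. They also strengthen the quantum response kinetic uncertainty relation and show that rate perturbations alone reconstruct the counting noise only when the counting process is classical. A driven atom and a pumped qubit are solved as examples.
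\end{abstract}

\maketitle

\section{Introduction}

How much of the noise of a system can be inferred by perturbing it? At equilibrium, the fluctuation--dissipation theorem (FDT) fixes the noise from a single susceptibility~\cite{Kubo}. In a driven steady state, one susceptibility generally gives only a lower bound on the noise~\cite{DechantSasa,Dechant}.

Fluctuation--response relations (FRRs) restore an equality by summing over many local perturbations. They were found for long-time current covariances of Markov jump processes~\cite{Aslyamov} and carried over to overdamped diffusions~\cite{Chun}. Kwon, Chun, Park, and Lee resolved both relations in frequency and organized the resulting response uncertainty relations (RURs) into a hierarchy~\cite{Kwon}. Identities are now also available for time-dependent driving~\cite{AslyamovDyn}, for underdamped and general Markov processes~\cite{VuUnder,VuMart}, and for jump processes with memory~\cite{ZhengLu}. These theories are classical. Applying them to a quantum measurement record requires perturbations that depend on the conditional state or on the history of the record.

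For open quantum systems, the corresponding results are inequalities. Response kinetic uncertainty relations (KURs) bound the response to changes of jump rates~\cite{KwonFRI,VuQ,LiuGu}. At finite frequency, Gu and Liu bounded the response-to-noise ratio of any downstream measurement by the quantum Fisher information of the emitted field~\cite{GuLiu}. They evaluated this information for purely dissipative perturbations, but did not construct a detector that reaches it for a general system. Attainable limits are known for linear Gaussian devices~\cite{Miao,Gardner}, and for static parameters through coherent absorbers~\cite{Yang,Godley,Girotti}.

Two questions therefore remain. The first, posed in Ref.~\cite{Kwon}, is whether open quantum systems obey a frequency-resolved FRR. The classical formula cannot simply be reused: in Sec.~\ref{sec:atom}, it gives zero noise for a current whose Fano factor is $1/4$. The second is which combinations of response and noise can actually be observed when the detector may be chosen freely.

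Here we answer both questions for finite-dimensional Lindblad dynamics. We identify a finite set of perturbations, none of which uses feedback, whose squared responses sum to the spectrum. We then construct detectors showing that this sum is the only restriction on the responses at finitely many frequencies. The RUR that follows is optimal for each system, perturbation, and frequency, provided that the steady state has full rank.

Section~\ref{sec:main} gives the setups and states the results. The FRR is derived in Sec.~\ref{sec:frr} and its converse in Sec.~\ref{sec:det}. Section~\ref{sec:cons} collects their consequences, and Sec.~\ref{sec:ex} treats two examples. The appendices contain the longer calculations.

\section{Setups and Main Results}
\label{sec:main}

\subsection{Setup for open quantum systems}

A $d$-level system with Hamiltonian $H$ is coupled to $K$ vacuum input fields through jump operators $L_k$. With $\hbar=1$, its generator is~\cite{Lindblad}
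\begin{equation}
\cL\rho=T^\dagger\rho+\rho T+\sum_kL_k\rho L_k^\dagger,
\qquad
T\equiv iH-\frac12\sum_kL_k^\dagger L_k .
\label{eq:L}
\end{equation}
We assume that $\cL$ is \emph{relaxing}, meaning that every state converges to one steady state $\pi=\sum_m\pi_m\ket m\bra m$. Detailed balance is not assumed. For families of operators $X=(X_1,\dots,X_K)$, we write
\begin{equation}
(X,X')\equiv\sum_k\Tr[\pi X_k^\dagger X_k'],\qquad \|X\|^2\equiv(X,X).
\label{eq:inner}
\end{equation}
The family with components $[A,L_k]$ is denoted by $[A,L]$.

Let $b_k(t)$ be the output fields. We study $\NO$ observables of the form
\begin{equation}
\theta_i(t)=B_i(t)+\sum_k\bigl[\nu_{ik}b_k^\dagger(t)b_k(t)+c_{ik}^*b_k(t)+c_{ik}b_k^\dagger(t)\bigr],
\label{eq:theta}
\end{equation}
where $B_i$ is a Hermitian system operator, $\nu_{ik}$ is real, and $c_{ik}$ is complex. These three ingredients describe state-dependent, counting, and homodyne observables. With each $\theta_i$ we associate
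\begin{align}
Y_{ik}&=\nu_{ik}L_k+c_{ik},\nonumber\\
G_i&=B_i+\sum_k\bigl(\nu_{ik}L_k^\dagger L_k+c_{ik}^*L_k+c_{ik}L_k^\dagger\bigr),\nonumber\\
\cJ_i\rho&=B_i\rho+\sum_k\bigl(\nu_{ik}L_k\rho L_k^\dagger+c_{ik}^*L_k\rho+c_{ik}\rho L_k^\dagger\bigr).
\end{align}
Input--output theory and the quantum regression theorem~\cite{GardinerZoller,Landi} give $\langle\theta_i(t)\rangle=\Tr[G_i\rho(t)]$ and
\begin{equation}
\av{\theta_i(t)\theta_j(0)}=(Y_i,Y_j)\,\delta(t)+
\begin{cases}
\Tr[G_ie^{\cL t}\cJ_j\pi],&t>0,\\
\Tr[G_je^{\cL|t|}\cJ_i\pi]^*,&t<0.
\end{cases}
\label{eq:regression}
\end{equation}
The power spectrum matrix, which keeps the operator order, is
\begin{equation}
[\sC(\omega)]_{ij}=C_{\theta_i,\theta_j}(\omega)
\equiv\int_{-\infty}^\infty dt\,e^{i\omega t}
\bigl[\av{\theta_i(t)\theta_j(0)}-\av{\theta_i}\av{\theta_j}\bigr].
\end{equation}

We call the observables \emph{records} if all $B_i$ vanish and each channel is either counted ($c_{ik}=0$ for all $i$) or homodyned at one phase ($\nu_{ik}=0$ and $c_{ik}\in e^{i\varphi_k}\mathbb R$ for all $i$). Records are jointly measurable classical signals. For them, Eq.~\eqref{eq:regression} is real, so
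\begin{equation}
\sC(-\omega)=\sC(\omega)^{\mathsf T}.
\label{eq:record}
\end{equation}
A \emph{counting record} has all $c_{ik}=0$.

The basic perturbation is specified by a family $X$ and a small complex amplitude $\epsilon(t)$:
\begin{equation}
L_k\mapsto L_k+\epsilon X_k,\qquad
H\mapsto H+\frac i2\sum_k\bigl(\epsilon^*X_k^\dagger L_k-\epsilon L_k^\dagger X_k\bigr).
\label{eq:probe}
\end{equation}
It displaces the $k$th input field by the operator $\epsilon X_k$ just before the field meets the coupling $L_k$. For $X_k\propto1$, it is an ordinary coherent drive. Its classical analog is a state-dependent shift of the noise, that is, a local force. We define the response by
\begin{equation}
\delta\langle\bm\theta(t)\rangle=\int ds\,\bm R_X(t-s)\epsilon(s)+{\rm c.c.},
\qquad
\bm R_X(\omega)\equiv\int dt\,e^{i\omega t}\bm R_X(t).
\end{equation}
It is determined by two experiments, with real and imaginary $\epsilon$. The \emph{local} perturbation $E^{knm}$ has the operator $\ket n\bra m$ in channel $k$ and zero elsewhere. Its response is written $\bm R_{knm}(\omega)$.

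A \emph{global} perturbation is an arbitrary change
\begin{equation}
L_k\mapsto L_k+\epsilon(t)X_k,\qquad H\mapsto H+\epsilon(t)V,
\label{eq:global}
\end{equation}
with real $\epsilon$ and Hermitian $V$. Its response $\bm\chi$ is defined by $\delta\langle\bm\theta\rangle(\omega)=\bm\chi(\omega)\epsilon(\omega)$.

\subsection{Setup for downstream detectors}

The output may be processed by a second quantum system before it is measured. A \emph{detector} is a finite-level system with Hamiltonian $H_{\rm D}$, couplings $M_k$, and scattering operators $S_{jk}$ obeying $\sum_jS_{jk}^\dagger S_{jl}=\delta_{kl}$. It may have additional vacuum inputs, for which we set $L_k=X_k=0$. The cascade of system and detector is a Lindblad system with~\cite{Gardiner,Carmichael,GoughJames}
\begin{equation}
\tilde L_j=\sum_kS_{jk}(L_k+M_k),\qquad
\tilde H=H+H_{\rm D}+\frac i2\sum_k\bigl(L_k^\dagger M_k-M_k^\dagger L_k\bigr).
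\label{eq:cascade}
\end{equation}
Tildes mark quantities of the cascade. We require $\tilde\cL$ to be relaxing, so no initial correlation between system and detector is needed. The records of a detector are those of the cascade. Perturbations act only on $H$ and $L_k$.

\subsection{Main results}

The first main result is the quantum FRR. For every relaxing generator, all observables~\eqref{eq:theta}, and all real $\omega$,
\begin{equation}
\sC(\omega)=\sum_{k,n,m}\frac1{\pi_m}\,\bm R_{knm}(\omega)\bigl[\bm R_{knm}(\omega)\bigr]^\dagger ,
\label{eq:FRR}
\end{equation}
where terms with $\pi_m=0$ are omitted. Neither the perturbations nor the weights depend on the observables or on the frequency. The noise is thus resolved into channels $k$ and transitions $m\to n$ between eigenstates of the steady state.

The second main result is the converse. The records of any detector obey
\begin{equation}
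\sum_{k,n,m}\frac1{\pi_m}\,\bm R_{knm}(\omega)\bigl[\bm R_{knm}(\omega)\bigr]^\dagger\preceq\sC(\omega),
\label{eq:bessel}
\end{equation}
where the sum runs over the local perturbations of the system and $\preceq$ is the positive-semidefinite order. Now let $\pi>0$. Choose $n_{\rm f}$ distinct real frequencies, counting $\omega$ and $-\omega$ separately. At each of them, choose any vectors $\bm r_{knm}(\omega)\in\mathbb C^{\NO}$ with
\begin{equation}
\sum_{k,n,m}\frac1{\pi_m}\,\bm r_{knm}(\omega)\bigl[\bm r_{knm}(\omega)\bigr]^\dagger\preceq\mathsf I .
\label{eq:data}
\end{equation}
Then there is a detector with $(1+n_{\rm f}\NO)d$ levels and $\NO$ homodyne records such that
\begin{equation}
\sC(\omega)=\mathsf I\quad\text{at all frequencies},\qquad
\bm R_{knm}(\omega)=\bm r_{knm}(\omega)\quad\text{at the chosen ones}.
\label{eq:converse}
\end{equation}
The choice $\sC=\mathsf I$ is only a normalization. A linear filter $\mathsf K(\omega)$ applied to the records maps $(\bm R,\mathsf I)$ to $(\mathsf K\bm R,\mathsf K\mathsf K^\dagger)$.

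The two results fix the best response-to-noise ratio for every global perturbation. For $\pi>0$,
\begin{equation}
\max_{\rm detectors,\,records}\ \bm\chi(\omega)^\dagger\sC(\omega)^{-1}\bm\chi(\omega)
=\bigl(\|Z(\omega)\|+\|Z(-\omega)\|\bigr)^2 .
\label{eq:optimal}
\end{equation}
The family $Z(\omega)$, given in Eq.~\eqref{eq:Z}, depends only on the system and the perturbation. The maximum is attained with at most $3d$ detector levels and one homodyne record. Spectra that appear with an inverse are assumed invertible.

Several ingredients come from earlier work. The route through an excess propagator follows Ref.~\cite{Kwon}. The product rule used for the spectrum is Lax's generalized Einstein relation~\cite{Lax}, also known as Lindblad's dissipation function~\cite{Lindblad}. At zero frequency, Gu\c t\u a and Kiukas used the inner product~\eqref{eq:inner} to express output covariances and the quantum Fisher information, and their projected tangent vector corresponds to $Z(0)$~\cite{GutaKiukas}. For $n_{\rm f}=0$, our construction reduces, apart from the scattering operators, to the coherent absorber of Stannigel, Rabl, and Zoller~\cite{Stannigel}. The new results are the reconstruction~\eqref{eq:FRR} from responses, the realization~\eqref{eq:converse} of arbitrary admissible responses, and their consequences.

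\section{Fluctuation--response theory in open quantum systems}
\label{sec:frr}

We show that one family of operators determines both the responses and the spectrum. The FRR then becomes Parseval's identity for that family.

\subsection{Excess propagator}

Relaxation in finite dimension is exponentially fast, so we can define the excess propagator and its adjoint,
\begin{equation}
\cE_\omega\rho=\int_0^\infty dt\,e^{i\omega t}\bigl(e^{\cL t}\rho-\pi\Tr\rho\bigr),\qquad
\cE_\omega^\dagger A=\int_0^\infty dt\,e^{-i\omega t}\bigl(e^{\cL^\dagger t}A-\Tr[\pi A]\bigr).
\end{equation}
Integration by parts and stationarity give
\begin{equation}
(\cL+i\omega)\cE_\omega\rho=\pi\Tr\rho-\rho,\qquad
(\cL^\dagger-i\omega)\cE_\omega^\dagger A=\Tr[\pi A]-A,\qquad
\Tr[\pi\,\cE_\omega^\dagger A]=0 .
\label{eq:resolvent}
\end{equation}
To each observable we assign an operator $Q_i$ and a family $F_i$, which we call its kernel:
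\begin{equation}
Q_i(\omega)\equiv\cE_\omega^\dagger G_i=Q_i(-\omega)^\dagger,\qquad
F_i(\omega)\equiv Y_i+[Q_i(\omega),L].
\label{eq:F}
\end{equation}
The term $Y_i$ is the immediate effect of an input fluctuation on $\theta_i$. The commutator is its delayed effect through the system.

\subsection{Response functions}

To first order, any perturbation changes the mean by
\begin{equation}
\delta\langle\theta_i(t)\rangle=\Tr[\pi\,\delta G_i(t)]
+\int_{-\infty}^tds\,\Tr\bigl[\pi\,\delta\cL^\dagger(s)\,e^{\cL^\dagger(t-s)}G_i\bigr].
\label{eq:linear}
\end{equation}
For the perturbation~\eqref{eq:probe}, Eq.~\eqref{eq:L} gives $\delta T=-\epsilon^*\sum_kX_k^\dagger L_k$. Therefore
\begin{equation}
\delta\cL^\dagger A=\sum_k\bigl(\epsilon[L_k^\dagger,A]X_k+\epsilon^*X_k^\dagger[A,L_k]\bigr),\qquad
\delta G_i=\sum_k\bigl(\epsilon Y_{ik}^\dagger X_k+\epsilon^*X_k^\dagger Y_{ik}\bigr).
\end{equation}
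We insert these expressions into Eq.~\eqref{eq:linear} and Fourier transform the coefficient of $\epsilon$. The result is
\begin{equation}
[\bm R_X(\omega)]_i=\sum_k\Tr\bigl[\pi\bigl(Y_{ik}^\dagger+[L_k^\dagger,Q_i(-\omega)]\bigr)X_k\bigr]=(F_i(\omega),X).
\label{eq:R}
\end{equation}
In particular, the local responses measure the matrix elements of the kernel:
\begin{equation}
[\bm R_{knm}(\omega)]_i=\pi_m\bra nF_{ik}(\omega)\ket m^* .
\label{eq:Rlocal}
\end{equation}

\subsection{Frequency-resolved FRR for general observables}

The spectrum is the Gram matrix of the same kernels,
\begin{equation}
C_{\theta_i,\theta_j}(\omega)=(F_i(\omega),F_j(\omega)),
\label{eq:gram}
\end{equation}
as we prove in Appendix~\ref{app:gram}. In the eigenbasis of $\pi$, the right-hand side equals
\begin{equation}
\sum_{k,n,m}\pi_m\bra nF_{ik}(\omega)\ket m^*\bra nF_{jk}(\omega)\ket m .
\end{equation}
Substituting Eq.~\eqref{eq:Rlocal} establishes Eq.~\eqref{eq:FRR}. By Eqs.~\eqref{eq:R} and \eqref{eq:gram}, the families $E^{knm}/\sqrt{\pi_m}$ may be replaced by any orthonormal set whose span contains the kernels.

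\subsection{Reduction to Markov jump systems}

An irreducible jump process with rates $W_{nm}$ corresponds to $H=0$ and one channel $L_{(nm)}=\sqrt{W_{nm}}\ket n\bra m$ for each directed edge. Take diagonal $B_i$, antisymmetric $\nu_{i(nm)}$, and $c_{ik}=0$. Then $Q_i$ is diagonal, and
\begin{equation}
F_{i(nm)}=f_{i,nm}L_{(nm)},\qquad
f_{i,nm}=\nu_{i(nm)}+\bra nQ_i\ket n-\bra mQ_i\ket m=-f_{i,mn}.
\end{equation}
Only one local perturbation per channel has a nonzero response, and it changes the rate of that channel. Equation~\eqref{eq:FRR} becomes $\sC=\sum_{n>m}a_{nm}\bm f_{nm}^*\bm f_{nm}^{\mathsf T}$, with the traffic $a_{nm}=W_{nm}\pi_m+W_{mn}\pi_n$.

By Eq.~\eqref{eq:R}, the entropic perturbation $\delta\ln W_{nm}=-\delta\ln W_{mn}=\epsilon/2$ has the response $\bm\chi_{nm}=a_{nm}\bm f_{nm}^*/2$. Hence $\sC=\sum_{n>m}(4/a_{nm})\bm\chi_{nm}\bm\chi_{nm}^\dagger$, which is the FRR of Ref.~\cite{Kwon} for jump processes.

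\section{Fluctuation--response theory for downstream detectors}
\label{sec:det}

We first derive the constraint~\eqref{eq:bessel}. We then prove the converse by building a detector whose kernels are prescribed in advance.

\subsection{Constraint on detector records}

A system operator $A$ commutes with $S_{jk}$ and $M_k$. Equation~\eqref{eq:cascade} therefore gives $\tilde\cL^\dagger A=\cL^\dagger A$, and the joint steady state has the marginal $\pi$. It follows that the map
\begin{equation}
X\mapsto\tilde X,\qquad\tilde X_j=\sum_kS_{jk}X_k,
\label{eq:lift}
\end{equation}
preserves the inner product~\eqref{eq:inner}. Moreover, $\sum_j\tilde X_j^\dagger\tilde L_j=\sum_kX_k^\dagger(L_k+M_k)$. Inserting Eq.~\eqref{eq:probe} into Eq.~\eqref{eq:cascade} thus produces a perturbation of the same form for the cascade, with the family $\tilde X$.

Equation~\eqref{eq:R} now gives $[\bm R_{knm}]_i=(\tilde F_i,\tilde E^{knm})$. The families $\tilde E^{knm}/\sqrt{\pi_m}$ are orthonormal. Bessel's inequality and Eq.~\eqref{eq:gram} yield Eq.~\eqref{eq:bessel}.

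\subsection{Construction of the detector}

Let $\pi>0$, and let the data satisfy Eq.~\eqref{eq:data}. We use one index $a=(\omega_a,i_a)$ for a chosen frequency and a record. Define families $z^a$ by $(z^a,E^{knm})=[\bm r_{knm}(\omega_a)]_{i_a}$.

At each chosen frequency, the Gram matrix $\mathsf G$ of these families is the left-hand side of Eq.~\eqref{eq:data}. We append $\NO$ channels with $L_{K+l}=0$ and set $z^a_{K+l}=[(\mathsf I-\mathsf G)^{1/2}]_{li_a}$ times the identity. From now on, sums over $k$ include these channels, and
\begin{equation}
(z^a,z^b)=g_{ab}\equiv\delta_{i_ai_b}\qquad\text{whenever }\omega_a=\omega_b .
\label{eq:ortho}
\end{equation}
We also add an index $a=0$, with $\omega_0=0$, $z^0=0$, and $g_{a0}=g_{0a}=0$.

The construction starts from system operators $\sigma_{ab}$ that satisfy $\sigma_{00}=\pi$ and
\begin{gather}
[\cL+i(\omega_a-\omega_b)]\sigma_{ab}+\Xi_{ab}=0,\label{eq:sigma}\\
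\Xi_{ab}\equiv\sum_k\Bigl([z^a_k\sigma_{0b},L_k^\dagger]+[L_k,\sigma_{a0}z_k^{b\dagger}]+z^a_k\pi z_k^{b\dagger}\Bigr)-g_{ab}\pi .\nonumber
\end{gather}
For $\omega_a=\omega_b$, a solution requires $\Tr\Xi_{ab}=0$, which is exactly Eq.~\eqref{eq:ortho}. Appendix~\ref{app:sigma} shows that there is no other obstruction and that the block matrix $(\sigma_{ab})$ can be chosen positive definite.

A space of dimension $d_{\rm D}=(1+n_{\rm f}\NO)d$ therefore has a basis $\ket{\phi_{an}}$ with $\langle\phi_{bm}|\phi_{an}\rangle=\bra n\sigma_{ab}\ket m$. We take it as the detector space and define the joint vectors
\begin{equation}
u_a=\sum_n\ket n\otimes\ket{\phi_{an}},\qquad\Psi\equiv u_0,\qquad
\Tr_{\rm D}\ket{u_a}\bra{u_b}=\sigma_{ab}.
\end{equation}
Because the $\ket{\phi_{an}}$ form a basis, a detector operator is uniquely defined by its action on the $u_a$, and this action can be chosen freely. We define detector operators $M_k$, $N_i$, and $\Theta$ by
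\begin{align}
M_ku_a&=-L_ku_a-z_k^a\Psi,\nonumber\\
N_iu_a&=\delta_{ii_a}\Psi\quad(a\ne0),\qquad N_i\Psi=0,\nonumber\\
\Theta u_a&=(T^\dagger+i\omega_a)u_a-\sum_kL_k^\dagger z_k^a\Psi .
\label{eq:MN}
\end{align}
The detector Hamiltonian is given by
\begin{equation}
iH_{\rm D}=\Theta+\frac12\sum_kM_k^\dagger M_k-\frac12\sum_iN_i^\dagger N_i .
\label{eq:HD}
\end{equation}
Equation~\eqref{eq:sigma} is the condition for $H_{\rm D}$ to be Hermitian (Appendix~\ref{app:sigma}).

The operators $N_i$ couple the detector to $\NO$ further readout channels. The record $\theta_i$ is the homodyne current $b+b^\dagger$ of the $i$th readout channel. For the other channels, we choose scattering operators that reset the detector to the maximally mixed state after each jump. The jump operators of the cascade are then
\begin{equation}
N_i\qquad\text{and}\qquad d_{\rm D}^{-1/2}\ket\alpha\bra\beta\,\Lambda_k,\qquad\Lambda_k\equiv L_k+M_k,
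\label{eq:jumps}
\end{equation}
where $\alpha$ and $\beta$ label an orthonormal detector basis.

\subsection{Spectrum and responses of the detector}

Let $\tilde T$ be the operator $T$ of the cascade. Equations~\eqref{eq:cascade} and \eqref{eq:HD} give
\begin{equation}
T'\equiv\tilde T+\sum_iN_i^\dagger N_i=T+\Theta-\sum_kL_k^\dagger M_k .
\end{equation}
Using Eq.~\eqref{eq:MN} and $T+T^\dagger=-\sum_kL_k^\dagger L_k$, we find
\begin{equation}
T'u_a=i\omega_au_a,\qquad\Lambda_ku_a=-z_k^a\Psi .
\label{eq:eigen}
\end{equation}
Thus $\tilde T$, $\tilde T^\dagger$, and all jump operators annihilate $\Psi$, so $\ket\Psi\bra\Psi$ is stationary. Appendix~\ref{app:relax} proves that every state of the cascade converges to it. Since $\tilde\cJ_i\ket\Psi\bra\Psi=0$, only the singular term of Eq.~\eqref{eq:regression} survives, and $\sC(\omega)=\mathsf I$.

It remains to compute the kernels. We have $\tilde G_i=N_i+N_i^\dagger$ and $(\tilde\cL^\dagger Q)\Psi=\tilde TQ\Psi$ for every $Q$. Hence Eq.~\eqref{eq:resolvent} implies
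\begin{equation}
(\tilde T-i\omega_a)\,\tilde Q_{i_a}(\omega_a)\Psi=-N_{i_a}^\dagger\Psi .
\end{equation}
By Eq.~\eqref{eq:eigen}, $u_a$ solves the same equation. For $v\perp\Psi$, relaxation gives $e^{\tilde\cL t}\ket v\bra\Psi=e^{\tilde T^\dagger t}\ket v\bra\Psi\to0$, so $\tilde T$ has no eigenvalue on the imaginary axis in $\Psi^\perp$. The two solutions therefore differ by a multiple of $\Psi$, and
\begin{equation}
\tilde F_{i_aj}(\omega_a)\Psi=\tilde Y_{i_aj}\Psi-\tilde L_ju_a .
\end{equation}
In the readout channels, the right-hand side vanishes by Eq.~\eqref{eq:MN}. In the other channels, it equals $\tilde z^a_j\Psi$. Consequently,
\begin{equation}
[\bm R_X(\omega_a)]_{i_a}=(\tilde z^a,\tilde X)=(z^a,X)
\label{eq:realized}
\end{equation}
for every $X$. Taking $X=E^{knm}$ proves Eq.~\eqref{eq:converse}.

\section{Consequences of the quantum fluctuation--response relation}
\label{sec:cons}

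\subsection{Optimal frequency-resolved response uncertainty relation}

A global perturbation~\eqref{eq:global} is the sum of a perturbation~\eqref{eq:probe} and a Hamiltonian remainder $V_0$. We define
\begin{equation}
V_0=V-\frac i2\sum_k\bigl(X_k^\dagger L_k-L_k^\dagger X_k\bigr),\qquad
Z(\omega)=X-i\,[\cE_\omega^\dagger V_0,L].
\label{eq:Z}
\end{equation}
Appendix~\ref{app:global} shows that the response of a record is
\begin{equation}
\chi_i(\omega)=(F_i(\omega),Z(\omega))+(Z(-\omega),F_i(-\omega)).
\label{eq:chi}
\end{equation}
The formula also holds behind a detector, with $Z$ replaced by its image under the isometry~\eqref{eq:lift}.

For any vector $\bm v$, Eqs.~\eqref{eq:gram} and \eqref{eq:record} show that $\sum_iv_iF_i(\omega)$ and $\sum_iv_i^*F_i(-\omega)$ both have the squared norm $\bm v^\dagger\sC(\omega)\bm v$. The Cauchy--Schwarz inequality, applied to each term of Eq.~\eqref{eq:chi}, gives
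\begin{equation}
|\bm v^\dagger\bm\chi(\omega)|\le\sqrt{\bm v^\dagger\sC(\omega)\bm v}\;\bigl(\|Z(\omega)\|+\|Z(-\omega)\|\bigr).
\label{eq:CS}
\end{equation}
The choice $\bm v=\sC^{-1}\bm\chi$ proves the upper bound in Eq.~\eqref{eq:optimal}. This step does not need $\pi>0$.

To attain the bound, we apply the converse with one record, the frequencies $\pm\omega$, and $z^\pm=Z(\pm\omega)/\|Z(\pm\omega)\|$. If a norm vanishes, we take zero data at that frequency. Equations~\eqref{eq:realized} and \eqref{eq:chi} give $C=1$ and $\chi(\omega)=\|Z(\omega)\|+\|Z(-\omega)\|$. The detector has $3d$ levels, or $2d$ if $\omega=0$. This proves Eq.~\eqref{eq:optimal}.

If $V_0=0$, the optimum is $4\|X\|^2$ at every frequency. This case includes the purely dissipative perturbations of Ref.~\cite{GuLiu}, and $4\|X\|^2$ is the activity bound derived there. Whenever $\pi>0$, that bound is therefore attained by a stationary measurement.

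For a Hamiltonian perturbation, $X=0$ and $iZ$ is the kernel of the system observable $V$. The FRR turns Eq.~\eqref{eq:optimal} into
\begin{equation}
\max\frac{|\chi(\omega)|^2}{C_{\theta,\theta}(\omega)}=\Bigl[\sqrt{C_{V,V}(\omega)}+\sqrt{C_{V,V}(-\omega)}\Bigr]^2 .
\label{eq:ham}
\end{equation}
The spectral quantum Cram\'er--Rao bound on this ratio is $2[C_{V,V}(\omega)+C_{V,V}(-\omega)]$~\cite{Tsang}. Equation~\eqref{eq:ham} equals that bound multiplied by
\begin{equation}
\frac{1+\sqrt{1-\mu^2}}2,\qquad
\mu=\frac{C_{V,V}(\omega)-C_{V,V}(-\omega)}{C_{V,V}(\omega)+C_{V,V}(-\omega)} .
\end{equation}
Gardner \emph{et al.} obtained a factor of this form from the Holevo bound for linear devices in pure Gaussian states~\cite{Gardner}, and related noise inequalities are standard for linear detectors~\cite{Clerk,Miao}. Equation~\eqref{eq:ham} shows that it gives the attained optimum for every relaxing finite-level system with $\pi>0$, however nonlinear.

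\subsection{Frequency-resolved kinetic uncertainty relations}

We next consider counting records of the system itself, with fluxes $w_k=\Tr[\pi L_k^\dagger L_k]>0$. Let $L^{(k)}$ be the family with $L_k$ in channel $k$ and zero elsewhere, and take $X=L^{(k)}/2$ in Eq.~\eqref{eq:probe}.

A real amplitude $\epsilon$ changes the logarithm of the jump rate by $\epsilon$. An imaginary amplitude $i\epsilon$ changes the phase of $L_k$, which affects neither the dissipator nor the counts. It also adds the level shift $\epsilon L_k^\dagger L_k/2$ to $H$. The responses to the rate and to the shift are thus
\begin{equation}
\bm\chi_k^{\rm r}=\tfrac12(\bm y_k^++\bm y_k^-),\qquad
\bm\chi_k^{\rm s}=\tfrac i2(\bm y_k^+-\bm y_k^-),
\label{eq:rs}
\end{equation}
where $[\bm y_k^+]_i=(F_i(\omega),L^{(k)})$ and $[\bm y_k^-]_i=(L^{(k)},F_i(-\omega))$.

The families $L^{(k)}$ are orthogonal, with squared norms $w_k$. Let $F_i^\perp$ be the part of $F_i$ orthogonal to all of them. We split Eq.~\eqref{eq:gram} accordingly and average the expressions for $\sC(\omega)$ and $\sC(-\omega)^{\mathsf T}$. This gives
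\begin{gather}
\sC(\omega)=\sum_k\frac{\bm\chi_k^{\rm r}\bm\chi_k^{{\rm r}\dagger}}{w_k}
+\sum_k\frac{\bm\chi_k^{\rm s}\bm\chi_k^{{\rm s}\dagger}}{w_k}+\sC^\perp(\omega),
\label{eq:split}\\
[\sC^\perp(\omega)]_{ij}=\tfrac12\bigl[(F_i^\perp(\omega),F_j^\perp(\omega))+(F_j^\perp(-\omega),F_i^\perp(-\omega))\bigr].\nonumber
\end{gather}
The first sum is the classical formula. The other two terms are positive semidefinite and form its exact quantum correction.

For a real profile $\psi_k$, set $\bm\chi_\psi^{\rm r,s}=\sum_k\psi_k\bm\chi_k^{\rm r,s}$ and $\bm y_\psi^\pm=\sum_k\psi_k\bm y_k^\pm$. The argument leading to Eq.~\eqref{eq:CS} gives $\bm y_\psi^{\pm\dagger}\sC^{-1}\bm y_\psi^\pm\le\sum_k\psi_k^2w_k$. Averaging over the two signs, we obtain
\begin{equation}
\bm\chi_\psi^{{\rm r}\dagger}\,\sC(\omega)^{-1}\bm\chi_\psi^{\rm r}
+\bm\chi_\psi^{{\rm s}\dagger}\,\sC(\omega)^{-1}\bm\chi_\psi^{\rm s}\le\sum_k\psi_k^2w_k .
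\label{eq:RKUR}
\end{equation}
The activity bounds of Refs.~\cite{KwonFRI,VuQ,GuLiu} contain only the first term on the left. For counting records, the same activity limits the rate and shift responses together.

A bound on the mean current follows from $X=L/2$ and $V=H$. This perturbation rescales time, so $\delta\cL\pi=0$ and $\bm\chi(\omega)=\av{\bm\theta}$. Hence
\begin{equation}
\av{\bm\theta}^{\mathsf T}\sC(\omega)^{-1}\av{\bm\theta}\le
\Bigl(\sum_\pm\bigl\|\tfrac12L-i[\cE_{\pm\omega}^\dagger H,L]\bigr\|\Bigr)^2 .
\end{equation}
This is a frequency-resolved version of the time-rescaling bound of Ref.~\cite{Hasegawa}. For $H=0$, the right-hand side is the dynamical activity $\sum_kw_k$.

\subsection{Range of validity of the classical FRR}

Equation~\eqref{eq:split} lets us decide when rate perturbations suffice. For $\pi>0$ and nonzero $L_k$, the following statements are equivalent.
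\begin{enumerate}
\item[(a)] The identity $\sC(\omega)=\sum_k\bm\chi_k^{\rm r}\bm\chi_k^{{\rm r}\dagger}/w_k$ holds for all counting records on some open interval of frequencies.
\item[(b)] There are commuting Hermitian operators $\bm x=(x_1,\dots,x_q)$, real vectors $\bm s_k$, and affine functions $W_k$ such that
\begin{equation}
[H,\bm x]=0,\qquad[\bm x,L_k]=\bm s_kL_k,\qquad L_k^\dagger L_k=W_k(\bm x).
\label{eq:classical}
\end{equation}
\end{enumerate}
The proof is in Appendix~\ref{app:rigid}. Under (b), $L_k^\dagger f(\bm x)L_k=W_k(\bm x)f(\bm x+\bm s_k)$ for every function $f$. The counts are then those of the classical process with jumps $\bm x\to\bm x+\bm s_k$ at rates $W_k(\bm x)$. For every other system with $\pi>0$, the rate responses underestimate the noise of some counting record.

\subsection{Fluctuation and dissipation away from equilibrium}

Let $\theta=B$ be a system observable, and let $\chi_B$ be its response to $H\mapsto H-\epsilon B$. Equations~\eqref{eq:regression} and \eqref{eq:linear} give the Kubo formula $2\,{\rm Im}\,\chi_B(\omega)=C_{B,B}(\omega)-C_{B,B}(-\omega)$. Combining it with the FRR yields
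\begin{equation}
2\,{\rm Im}\,\chi_B(\omega)=\sum_{k,n,m}\frac{|R_{knm}(\omega)|^2-|R_{knm}(-\omega)|^2}{\pi_m}.
\end{equation}
The same expression with a plus sign is twice the symmetrized spectrum. Both sides of the quantum FDT are thus fixed by the same local responses, even when no temperature relates them.

\section{Examples}
\label{sec:ex}

\subsection{Photon counting from a driven atom}
\label{sec:atom}

Take $H=\Delta\sigma_+\sigma_-+(\Omega/2)\sigma_x$ and $L=\sqrt\gamma\,\sigma_-$, and count the emitted photons. The excited-state population is $p=\Omega^2/(\gamma^2+2\Omega^2+4\Delta^2)$. The mean current and the activity both equal $J=\gamma p$. We abbreviate
\begin{equation}
s=-i\omega,\qquad g=s+\gamma/2,\qquad D=(s+\gamma)(g^2+\Delta^2)+\Omega^2g .
\end{equation}
Solving Eq.~\eqref{eq:resolvent} gives, up to a multiple of the identity,
\begin{equation}
Q(-\omega)=\frac\gamma D\Bigl[(g^2+\Delta^2)\sigma_+\sigma_-
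+\frac{i\Omega}2(g-i\Delta)\sigma_--\frac{i\Omega}2(g+i\Delta)\sigma_+\Bigr].
\end{equation}
The operator $e=\sigma_z+i(\gamma+2i\Delta)\sigma_-/\Omega$ is orthogonal to $\sigma_-$, and $\|e\|^2=2p$. In terms of it,
\begin{equation}
F(-\omega)=\sqrt\gamma\Bigl[1-\frac{\gamma(s+\gamma)(g+i\Delta)}D\Bigr]\sigma_-
-\sqrt\gamma\,\frac{i\gamma\Omega(g+i\Delta)}{2D}\,e .
\end{equation}
The three contributions to Eq.~\eqref{eq:split} follow:
\begin{equation}
\chi^{\rm r}=J\Bigl[1-\frac{\gamma g(s+\gamma)}D\Bigr],\qquad
\chi^{\rm s}=-J\,\frac{\gamma\Delta(s+\gamma)}D,\qquad
C^\perp=J\,\frac{\gamma^2\Omega^2(|g|^2+\Delta^2)}{2|D|^2}.
\end{equation}
At $\omega=0$, they add up to the known Fano factor of resonance fluorescence~\cite{Mandel,Cook},
\begin{equation}
\frac{C(0)}J=1-\frac{2\Omega^2(3\gamma^2-4\Delta^2)}{(\gamma^2+2\Omega^2+4\Delta^2)^2}.
\end{equation}

Either quantum term can dominate. For $\Delta=0$ and $\Omega^2=\gamma^2/2$, both $\chi^{\rm r}(0)$ and $\chi^{\rm s}(0)$ vanish. The classical formula then predicts no zero-frequency noise, whereas $C(0)=C^\perp(0)=J/4$.

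For $\Delta=\gamma/2$ and $\omega=0$, the quality factors of the rate-only bound and of Eq.~\eqref{eq:RKUR} are
\begin{equation}
\frac{|\chi^{\rm r}|^2}{JC}=\frac{\Omega^4}{\Omega^4+\gamma^2\Omega^2+\gamma^4},\qquad
\frac{|\chi^{\rm r}|^2+|\chi^{\rm s}|^2}{JC}=\frac{\Omega^4+\gamma^4}{\Omega^4+\gamma^2\Omega^2+\gamma^4}\ge\frac23 .
\end{equation}
As the drive weakens, the first tends to zero and the second to one.

\subsection{Sensing an oscillating field with a pumped qubit}

Take $H=\omega_{\rm q}\sigma_z/2$, $L_1=\sqrt{\kappa(1-p)}\,\sigma_-$, and $L_2=\sqrt{\kappa p}\,\sigma_+$, with $0<p<1$. The signal couples through $V=\sigma_x$, whose spectrum is
\begin{equation}
C_{V,V}(\omega)=\frac{\kappa(1-p)}{(\omega-\omega_{\rm q})^2+\kappa^2/4}+\frac{\kappa p}{(\omega+\omega_{\rm q})^2+\kappa^2/4}.
\end{equation}
On resonance and for $\omega_{\rm q}/\kappa\to\infty$, Eq.~\eqref{eq:ham} gives
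\begin{equation}
\max\frac{|\chi|^2}C=\frac4\kappa\Bigl[1+2\sqrt{p(1-p)}\Bigr].
\end{equation}
A six-level detector with access to both outputs attains the optimum. The quantum Cram\'er--Rao value is $8/\kappa$ for all $p$. It is reached only at $p=1/2$, and it overestimates the optimum by a factor approaching two at weak pumping.

\section{Conclusion}

We have extended the frequency-resolved FRR from Markov jump processes to finite-dimensional Lindblad dynamics. Edge perturbations are replaced by operator-valued displacements of the input fields, and the weights are set by the eigenvalues of the steady state. The additional perturbations are needed: for a full-rank steady state, rate responses reproduce all counting spectra only if the counts follow a classical jump process.

The relation also has a converse. At finitely many frequencies, every set of responses that it allows is produced by a finite-level detector. The associated RUR is therefore the exact optimum for Hamiltonian and dissipative signals alike.

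The construction uses the unperturbed model and all output channels. Finding the attainable responses when some channels are lost, or across a continuous frequency band, is a natural next problem. We have also not treated unbounded jump operators, which would be needed to include the Langevin FRR of Ref.~\cite{Kwon}, or the consequences of Eq.~\eqref{eq:FRR} for entropy production.

\appendix

\section{Technical details for open quantum systems}

\subsection{Gram representation of the spectrum}
\label{app:gram}

Write $P=Q_i(\omega)$ and $Q=Q_j(\omega)$. Since $\Tr[\cJ_j\pi]=\av{\theta_j}$, the Fourier transform of Eq.~\eqref{eq:regression} gives
\begin{equation}
C_{\theta_i,\theta_j}(\omega)=(Y_i,Y_j)+\Tr[P^\dagger\cJ_j\pi]+\Tr[Q^\dagger\cJ_i\pi]^* .
\label{eq:raw}
\end{equation}
Expanding $\cL^\dagger A=TA+AT^\dagger+\sum_kL_k^\dagger AL_k$ gives the product rule
\begin{equation}
\sum_k[P,L_k]^\dagger[Q,L_k]=\cL^\dagger(P^\dagger Q)-(\cL^\dagger P)^\dagger Q-P^\dagger\cL^\dagger Q,
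\label{eq:product}
\end{equation}
which holds for arbitrary operators. We average it in $\pi$ and use Eq.~\eqref{eq:resolvent}. The first term vanishes by stationarity, and the terms proportional to $i\omega$ cancel. The constants drop out because $P$ and $Q$ have zero mean. Thus
\begin{equation}
([P,L],[Q,L])=\Tr[\pi G_iQ]+\Tr[\pi P^\dagger G_j].
\label{eq:A1}
\end{equation}
The definitions imply $\cJ_j\pi-G_j\pi=\sum_k[Y_{jk}\pi,L_k^\dagger]$. By cyclicity of the trace,
\begin{align}
([P,L],Y_j)&=\Tr[P^\dagger\cJ_j\pi]-\Tr[\pi P^\dagger G_j],\nonumber\\
(Y_i,[Q,L])&=\Tr[Q^\dagger\cJ_i\pi]^*-\Tr[\pi G_iQ].
\label{eq:A2}
\end{align}
We add Eqs.~\eqref{eq:A1} and \eqref{eq:A2} to $(Y_i,Y_j)$. The left-hand sides sum to $(F_i,F_j)$ and the right-hand sides to Eq.~\eqref{eq:raw}. This proves Eq.~\eqref{eq:gram}.

\subsection{Response to a global perturbation}
\label{app:global}

The remainder $V_0$ contributes $i\epsilon[V_0,A]$ to $\delta\cL^\dagger A$. Equations~\eqref{eq:linear} and \eqref{eq:R} then give
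\begin{equation}
\chi_i(\omega)=(F_i(\omega),X)+(X,F_i(-\omega))+i\Tr\bigl[\pi[V_0,Q_i(-\omega)]\bigr].
\label{eq:chiraw}
\end{equation}
Let $U(\omega)=\cE_\omega^\dagger V_0$, so that $[U(\omega),L]$ is the kernel of the system observable $V_0$. For a record, $\cJ_i\pi$ is Hermitian. Equations~\eqref{eq:gram} and \eqref{eq:raw}, applied to the pair $\theta_i$ and $V_0$, yield
\begin{align}
([U(-\omega),L],F_i(-\omega))&=\Tr[U(\omega)\cJ_i\pi]+\Tr[\pi V_0Q_i(-\omega)],\nonumber\\
(F_i(\omega),[U(\omega),L])&=\Tr[U(\omega)\cJ_i\pi]+\Tr[\pi Q_i(-\omega)V_0].
\end{align}
Their difference is the trace in Eq.~\eqref{eq:chiraw}. Substituting it proves Eq.~\eqref{eq:chi}.

For a cascade, the perturbation has the family $\tilde X$ and the Hamiltonian part $V+\frac i2\sum_k(X_k^\dagger M_k-M_k^\dagger X_k)$. The terms containing $M_k$ cancel in the remainder, which is again $V_0$. Since $\tilde\cL^\dagger=\cL^\dagger$ on system operators, $U$ is unchanged. Finally, $[U,\tilde L_j]=\sum_kS_{jk}[U,L_k]$, so the family $Z$ of the cascade is the image of that of the system.

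\section{Technical details for downstream detectors}

\subsection{Positive solution and Hermiticity of the detector Hamiltonian}
\label{app:sigma}

For $a\ne0$, the operator $\Xi_{a0}=\sum_k[z_k^a\pi,L_k^\dagger]$ is traceless. By Eq.~\eqref{eq:resolvent}, the choices $\sigma_{a0}=\cE_{\omega_a}\Xi_{a0}$ and $\sigma_{0a}=\sigma_{a0}^\dagger$ solve the corresponding equations~\eqref{eq:sigma}. They also fix all remaining $\Xi_{ab}$, which satisfy $\Xi_{ab}^\dagger=\Xi_{ba}$ and $\Tr\Xi_{ab}=(z^b,z^a)-g_{ab}$. For $a,b\ne0$ and a real number $\lambda$, set
\begin{equation}
\sigma_{ab}=
\begin{cases}
-[\cL+i(\omega_a-\omega_b)]^{-1}\Xi_{ab},&\omega_a\ne\omega_b,\\
\cE_0\Xi_{ab}+\lambda\,\delta_{ab}\,\pi,&\omega_a=\omega_b .
\end{cases}
\end{equation}
The inverse exists because a relaxing generator has no nonzero imaginary eigenvalue. The second line solves Eq.~\eqref{eq:sigma} because of Eq.~\eqref{eq:ortho}.

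The block matrix $(\sigma_{ab})$ is Hermitian, and $\sigma_{00}=\pi>0$. The Schur complement of $\sigma_{00}$ is a fixed Hermitian matrix plus $\lambda\,\mathsf I\otimes\pi$. Hence $(\sigma_{ab})$ is positive definite for large $\lambda$.

The operator $H_{\rm D}$ is Hermitian if and only if
\begin{equation}
O\equiv\Theta+\Theta^\dagger+\sum_kM_k^\dagger M_k-\sum_iN_i^\dagger N_i=0 .
\end{equation}
The partial trace is cyclic for detector operators. By Eq.~\eqref{eq:MN}, the four terms of $\Tr_{\rm D}(O\ket{u_a}\bra{u_b})$ are
\begin{align}
\Tr_{\rm D}\ket{\Theta u_a}\bra{u_b}&=(T^\dagger+i\omega_a)\sigma_{ab}-\sum_kL_k^\dagger z_k^a\sigma_{0b},\nonumber\\
\Tr_{\rm D}\ket{u_a}\bra{\Theta u_b}&=\sigma_{ab}(T-i\omega_b)-\sum_k\sigma_{a0}z_k^{b\dagger}L_k,\nonumber\\
\sum_k\Tr_{\rm D}\ket{M_ku_a}\bra{M_ku_b}&=\sum_k\bigl(L_k\sigma_{ab}L_k^\dagger+L_k\sigma_{a0}z_k^{b\dagger}+z_k^a\sigma_{0b}L_k^\dagger+z_k^a\pi z_k^{b\dagger}\bigr),\nonumber\\
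-\sum_i\Tr_{\rm D}\ket{N_iu_a}\bra{N_iu_b}&=-g_{ab}\pi .
\end{align}
Their sum is the left-hand side of Eq.~\eqref{eq:sigma} and vanishes. Thus $\bra{\phi_{bm}}O\ket{\phi_{an}}=0$ for all indices, and $O=0$.

\subsection{Relaxation of the cascade}
\label{app:relax}

We need one fact about the system. Suppose that a space of operators is invariant under $\cL^\dagger$ and that its elements commute with all $L_k$. Then it contains only multiples of the identity. Indeed, for $A_t=e^{\cL^\dagger t}A$ in that space, Eq.~\eqref{eq:product} gives
\begin{equation}
\frac d{dt}\Tr[\pi A_t^\dagger A_t]=-\|[A_t,L]\|^2=0 .
\label{eq:fact}
\end{equation}
Since $A_t\to\Tr[\pi A]$, we have $\Tr[\pi A^\dagger A]=|\Tr[\pi A]|^2$. For $\pi>0$, this forces $A\propto1$.

We first reduce relaxation to the absence of an invariant subspace, as is usual for dark states~\cite{Kraus}. Let $\Pi=1-\ket\Psi\bra\Psi$. Along any solution,
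\begin{equation}
\frac d{dt}\Tr[\Pi\rho]=-\sum_j\bra\Psi\tilde L_j\rho\tilde L_j^\dagger\ket\Psi\le0 .
\label{eq:monotone}
\end{equation}
Suppose that $\Tr[\Pi\rho(t)]$ has a positive limit for some initial state. The long-time average $\bar\rho$ is then stationary, and $\rho'=\Pi\bar\rho\Pi\ne0$. By Eq.~\eqref{eq:monotone}, each operator $\tilde L_j\bar\rho\tilde L_j^\dagger=\tilde L_j\rho'\tilde L_j^\dagger$ is supported in $\Psi^\perp$. Together with $\tilde T=\Pi\tilde T\Pi$, this gives $\tilde\cL\rho'=\Pi(\tilde\cL\bar\rho)\Pi=0$.

Let $\mathcal N\subset\Psi^\perp$ be the support of $\rho'$. For $v\perp\mathcal N$, the equation $\bra v\tilde\cL\rho'\ket v=0$ shows that $\mathcal N$ is invariant under every $\tilde L_j$. The equation $\bra v\tilde\cL\rho'=0$ then shows that it is invariant under $\tilde T^\dagger$. We now prove that such a subspace must be zero.

If $\Lambda_kv\ne0$ for some $v\in\mathcal N$, the jump operators~\eqref{eq:jumps} generate all vectors $\ket\xi\otimes\ket\alpha$ for some system vector $\ket\xi\ne0$. Their orthogonality to $\Psi$ would give $\bra\xi\pi\ket\xi=0$, which is impossible. Hence all $\Lambda_k$ vanish on $\mathcal N$, and $\tilde T^\dagger=-T'$ there. So $\mathcal N$ is invariant under $T'$ and the $N_i$.

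Every joint vector has a unique expansion $v=\sum_aA_au_a$ with system operators $A_a$. A system operator satisfies $[T',A]=\cL^\dagger A-\sum_k[L_k^\dagger,A]\Lambda_k$. Equation~\eqref{eq:eigen} therefore gives
\begin{align}
\Lambda_kv&=\sum_a[L_k,A_a]u_a-\sum_aA_az_k^a\Psi,\nonumber\\
T'v&=\sum_a(\cL^\dagger A_a+i\omega_aA_a)u_a+\sum_{a,k}[L_k^\dagger,A_a]z_k^a\Psi .
\label{eq:triangular}
\end{align}
Fix $a\ne0$. By Eq.~\eqref{eq:triangular}, the coefficients $A_a$ of vectors in $\mathcal N$ form an $\cL^\dagger$-invariant space and commute with all $L_k$. They are therefore numbers.

Now $N_i(T')^nv\in\mathcal N$ is a multiple of $\Psi$ and must vanish. Thus
\begin{equation}
\sum_{a\ne0:\ i_a=i}(i\omega_a)^nA_a=0\qquad(n=0,1,2,\dots).
\end{equation}
The frequencies in this sum are distinct, so $A_a=0$ for all $a\ne0$. Equation~\eqref{eq:triangular} then shows that the coefficients $A_0$ also form an invariant space commuting with all $L_k$. Hence $v\propto\Psi$, so $v=0$. This contradicts $\rho'\ne0$. We conclude that $\Tr[\Pi\rho(t)]\to0$, and the cascade relaxes to $\ket\Psi\bra\Psi$.

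\section{Proof of the criterion for the classical FRR}
\label{app:rigid}

Let $\mathcal S$ be the real space of Hermitian operators $A$ such that $[A,L_k]=a_kL_k$, with real $a_k$, for every $k$. On this space,
\begin{equation}
\cL^\dagger A=i[H,A]+\sum_ka_kL_k^\dagger L_k .
\label{eq:onS}
\end{equation}
For a single record, Eq.~\eqref{eq:split} shows that the classical identity holds at $\omega$ exactly when $F^\perp(\pm\omega)=0$ and all $\chi_k^{\rm s}=0$. Since $\pi>0$, the first condition means $F_k(\pm\omega)=f_k(\pm\omega)L_k$ with numbers $f_k$. By Eq.~\eqref{eq:rs}, the second then means $f_k(-\omega)=f_k(\omega)^*$. Because $Q(-\omega)=Q(\omega)^\dagger$, the two conditions together are equivalent to
\begin{equation}
Q(\omega)\in\mathcal S+i\mathcal S .
\label{eq:criterion}
\end{equation}

Assume (b). The real affine functions of $\bm x$ lie in $\mathcal S$ and include $G$. By Eq.~\eqref{eq:onS}, they are preserved by $\cL^\dagger$. Hence Eq.~\eqref{eq:criterion} holds for all records and frequencies. The positive-semidefinite correction in Eq.~\eqref{eq:split} then has zero diagonal and vanishes, which proves (a).

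Assume (a), and count a single channel $j$. The operator $Q(\omega)=(i\omega-\cL^\dagger)^{-1}(L_j^\dagger L_j-w_j)$ is rational in $\omega$. Equation~\eqref{eq:criterion} therefore extends from the interval to all frequencies. Expanding in $1/\omega$ gives
\begin{equation}
\mathcal O\equiv{\rm span}_{\mathbb R}\bigl\{1,\ (\cL^\dagger)^n(L_j^\dagger L_j):\ n\ge0,\ 1\le j\le K\bigr\}\subset\mathcal S .
\end{equation}
The space $\mathcal O$ is invariant under $\cL^\dagger$. By Eq.~\eqref{eq:onS}, it is also invariant under $i[H,\cdot\,]$.

Consider the span of the commutators $[A,A']$ with $A,A'\in\mathcal O$. By the Jacobi identity, its elements commute with all $L_k$ and $L_k^\dagger$, and it is invariant under $i[H,\cdot\,]$. On this span, $e^{\cL^\dagger t}$ acts by unitary conjugation. Relaxation then forces every element to be a multiple of the identity. Commutators are traceless, so they vanish, and $\mathcal O$ is commutative.

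In particular, each $A\in\mathcal O$ commutes with $i[H,A]\in\mathcal O$. In an eigenbasis of $A$, this reads $(A_{nn}-A_{mm})^2H_{nm}=0$, so $[H,A]=0$. Any basis $\bm x$ of $\mathcal O$ now satisfies Eq.~\eqref{eq:classical}, which proves (b).

\end{document}
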